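\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,url,amssymb,enumerate}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ur}{{\mathrm{ur}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\br}{br}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The size of local arboreal representations}
\author{Claude}
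\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$, let $f \in K(z)$, and let $K_n$ be the splitting field of $f^n(z)=a$. We prove that if $f$ has inseparable reduction, then $[K_n:K]$ grows doubly exponentially unless $f$ comes locally from a formal group. If $f$ is a Frobenius lift, we prove that the Galois group acts analytically on the ends of the preimage tree. For $f(z)=z^p-c$ with $c \ne 0$ integral, we find the order of growth of $\log [K_n:K]$ for every $c$ and $a$. It is $n$, $n^2$, or $p^n$, and it is $p^n$ exactly when $c \notin p\Z_p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Arboreal degrees}

Let $f$ be a rational function of degree $d \ge 2$ over a field $K$ of characteristic $0$, and let $a \in \PP^1(K)$. Put $K_n = K(f^{-n}(a))$ and $G(\infty) = \Gal(\bigcup_n K_n/K)$. A \defi{branch} above $a$ is a sequence $(\alpha_n)_{n \ge 0}$ with $\alpha_0=a$ and $f(\alpha_{n+1})=\alpha_n$. Call $a$ \defi{exceptional} if it has only finitely many iterated preimages, and \defi{wandering} if its forward orbit is infinite. A point counts as an iterated image and preimage of itself.

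The action of $G(\infty)$ on the tree of preimages shows that $\log [K_n:K] \ll d^n$. One says that $G(\infty)$ has \defi{positive Hausdorff dimension} if $\log [K_n:K] \asymp d^n$. At the other extreme, power maps give $\log [K_n:K] \ll n$. Here and below, implied constants may depend on $K$, $f$, and $a$, and $n$ is large. A finite extension of $K$ does not affect such estimates, so we enlarge $K$ whenever convenient. For the growth problem over number fields, see \cite{Pagano}.

\subsection{Local fields}

Let $K$ be a finite extension of $\Q_p$, with $v(p)=1$. For $f(z)=z^p-c$, Anderson, Hamblen, Poonen, and Walton \cite{AHPW} gave a detailed description of $G(\infty)$ when $v(c) \le -p/(p-1)$. When $v(c)>-p/(p-1)$, they proved that the wild ramification is infinite, and for $v(c)<0$ they gave a doubly exponential upper bound on $[K_n:K]$. This left the size of $G(\infty)$ undetermined.

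The size turns out to depend on more than valuations. Call $c$ \defi{special} if $c=b^p-b$ for some $b$ such that $\Q_p(b)$ is totally ramified over $\Q_p$ with uniformizer $pb^{p-1}$. An integral $c$ is special if and only if $c \in p\Z_p$.

\begin{theorem}
\label{T:unicritical}
Let $f(z)=z^p-c$ with $c \in K^\times$ and $v(c)>-p/(p-1)$. Let $a \in K$.
\begin{enumerate}[\upshape (a)]
\item If $c$ is not special, then $\log [K_n:K] \gg p^{sn}$, where $s=\min\{1,\,1+(p-1)v(c)/p\}>0$. In particular, if $v(c) \ge 0$ and $c \notin p\Z_p$, then $G(\infty)$ has positive Hausdorff dimension.
\item If $c=b^p-b$ is special, then $\log [K_n:K] \asymp n$ in the following cases:
\begin{itemize}
\item $v(c)>0$ and $v(a) \le 0$, or $v(c)<0$ and $v(a-b) \ge 0$;
\item $p=c=2$;
\item $v(c)=\pm 1$ and $a$ is an iterated preimage of $-c$.
\end{itemize}
\item In all other cases with $c$ special, $\log [K_n:K] \asymp n^2$.
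\end{enumerate}
\end{theorem}

\begin{example}
Let $K=\Q_2$ and $a=0$. For $z^2+1$, $z^2+2$, and $z^2+4$, the order of growth of $\log [K_n:K]$ is $2^n$, $n$, and $n^2$, respectively.
\end{example}

Theorem~\ref{T:unicritical} rests on results about general rational functions. Suppose that the reduction $\bar f$ is nonconstant and inseparable; we allow $\deg \bar f<d$. Let $q$ be the inseparable degree of $\bar f$. Let $v_G$ be the Gauss valuation on $K(z)$, and put $s=v_G(f')>0$. Call a residue disk in $\calO_{\C_p}$ \defi{regular} if it contains no pole or critical point of $f$, and $\bar f$ has multiplicity $q$ at the corresponding point. All but finitely many residue disks are regular. Each cycle of regular disks contains a unique periodic orbit, which is attracting.

\begin{theorem}
\label{T:dichotomy}
If $\bar f$ is nonconstant and inseparable, then at least one of the following holds.
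\begin{enumerate}[\upshape (a)]
\item For every nonexceptional $a \in \PP^1(\Kbar)$, we have $\log [K_n:K] \gg p^{sn}$.
\item For every point $\beta$ of period $r$ in a cycle of regular disks, $f^r(\beta+z)-\beta$ is an endomorphism of a formal group of height $(\log_p q)/s$ over $\calO_{K(\beta)}$.
\end{enumerate}
If $q=d$, then exactly one holds: in case \textup{(b)}, for every $a$ in a cycle of regular disks, $G(\infty)$ is a $p$-adic Lie group and $\log [K_n:K] \asymp n$.
\end{theorem}

Let $F$ be a finite extension of $\Q_p$ with uniformizer $\pi$ and residue field $\F_q$. By a \defi{Frobenius lift} over $F$ we mean an $f \in F(z)$ of degree $q$ with $\bar f=z^q$ and $v_G(f')=v(\pi)$. Lubin--Tate polynomials of degree $q$ are examples.

\begin{theorem}
\label{T:Frobenius}
Let $f$ be a Frobenius lift over $F \subseteq K$.
\begin{enumerate}[\upshape (a)]
\item For every $a$, we have $\log [K_n:K] \ll n^2$. If $a$ is not periodic, then the space of branches is covered by finitely many open sets, each embedded in $\calO_F$, on which an open subgroup of $G(\infty)$ acts by convergent power series.
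\item Suppose that $f(0)=0$, that $a$ is nonexceptional with $v(a)>0$, and that $f$ has a wandering critical point $\gamma$ with $v(\gamma)>0$. If no $F$-conjugate of $\gamma$ is an iterated image or preimage of $a$, then $\log [K_n:K] \asymp n^2$.
\end{enumerate}
\end{theorem}

For polynomials of degree $p$, these two theorems leave no other possibility.

\begin{theorem}
\label{T:degree p}
A polynomial of degree $p$ with good inseparable reduction satisfies Theorem~\ref{T:dichotomy}\textup{(a)} if and only if it is not affinely conjugate over $\Kbar$ to a Frobenius lift.
\end{theorem}

Work since \cite{AHPW} has mostly concerned ramification. Sing \cite{Sing} computed higher ramification along a branch. Barcau and Pa\c{s}ol \cite{BP} proved that the branch fields of a polynomial with inseparable reduction are unramified or deeply ramified. Hamblen and Jones \cite{HJ} found roots of unity and arithmetically profinite subextensions in preimage fields. See also \cite{Berger16,CD} for branches of lifts of Frobenius. These results yield singly exponential lower bounds on $[K_n:K]$. For certain postcritically finite maps, the whole group is known at base points satisfying a condition at a finite level \cite{Basilica,BGJT}. Theorem~\ref{T:dichotomy} needs no hypothesis on critical orbits and applies to all nonexceptional base points.

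\begin{remark}
The groups with $\log [K_n:K] \asymp n^2$ have Hausdorff dimension $0$. They are not $p$-adic Lie groups, since $\Gal(K_n/K)$ has exponent dividing $(d!)^n$.
\end{remark}

\begin{remark}
We do not compute the Hausdorff dimension when it is positive. Also, when $v(c)<0$ in Theorem~\ref{T:unicritical}(a), we obtain $\log\log [K_n:K] \asymp n$, but we do not know whether $s$ can be replaced by $1$.
\end{remark}

\subsection{Outline of the paper}

Section~\ref{S:ramification} bounds the ramification of a mod $p$ representation by the logarithm of its dimension. Section~\ref{S:large} applies this to the conjugation action of a Galois group on one of its own normal subgroups, and proves Theorem~\ref{T:dichotomy}. Section~\ref{S:degree p} proves Theorem~\ref{T:degree p}. Sections \ref{S:analytic} and~\ref{S:quadratic} prove the two parts of Theorem~\ref{T:Frobenius} using the Fargues--Fontaine curve. Section~\ref{S:unicritical} returns to $z^p-c$.

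\section{Ramification lemmas}
\label{S:ramification}

Let $G_K=\Gal(\Kbar/K)$, and let $e_K$ be the absolute ramification index. For $t>0$, let $G_K^{(t)}$ be the upper numbering ramification group of index $e_Kt-1$. For $L/K$ finite, the orbits of $G_K^{(t)}$ on the $K$-embeddings of $L$ have a common size $N_L(t)$. Let $\br(L/K)$ be the supremum of the $t$ with $N_L(t)>1$, or $0$ if there are none. Let $\delta(L/K)$ be the valuation of the different. We use the following standard facts; see \cite{Serre} and \cite[Appendice]{Deligne}. First,
\begin{equation}
\label{E:different}
\delta(L/K)=\int_0^\infty \left(1-\frac{1}{N_L(t)}\right) dt, \qquad \text{so} \qquad \delta(L/K) \le \br(L/K) \le 2\delta(L/K).
\end{equation}
In a tower, $\br(M/L) \le \br(M/K) \le \br(M/L)+\br(L/K)$. Passing to the Galois closure does not change $\br$. A tame extension has $\br \le 1$. Finally, $\delta(L/K) \le 1+\log_p [L:K]$, so an elementary abelian $p$-extension has $\br \le 4$.

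\begin{lemma}
\label{L:tower}
Let $K=L_0 \subseteq L_1 \subseteq \cdots$ have bounded degrees $[L_n:L_{n-1}]$. Put $\delta_n=\delta(L_n/K)$.
\begin{enumerate}[\upshape (a)]
\item We have $\br(L_n/K)=\delta_n+O(1)$.
\item For each $\epsilon>0$, there is a $C$ such that $\delta(EL_n/L_n)<\epsilon$ for all $n$ and all finite $E/K$ with $\br(E/K) \le \delta_n-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The increments of $r_n=\br(L_n/K)$ are bounded by some $C_0>0$. If $r_j>\max\{r_{j-1},t\}$, then $N_{L_j}(t) \ge 2N_{L_{j-1}}(t)$. Hence $N_{L_n}(t) \ge 2^{(r_n-t)/C_0}$. By \eqref{E:different},
\[
r_n-\delta_n=\int_0^{r_n} \frac{dt}{N_{L_n}(t)} \qquad \text{and} \qquad \delta(EL_n/L_n) \le \int_0^{\br(E/K)} \frac{dt}{N_{L_n}(t)},
\]
since $N_{EL_n}(t)=N_{L_n}(t)$ for $t>\br(E/K)$. Both parts follow.
\end{proof}

For odd $p$, the next lemma can also be deduced from the crystalline lifts of Emerton and Gee \cite{EG} and the bounds of Caruso and Liu \cite{CL}. We give a direct proof for all $p$, using Fontaine's method \cite{Fontaine85}.

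\begin{lemma}
\label{L:mod p}
If $L/K$ is cut out by $\rho \colon G_K \to \GL_R(\F_p)$, then $\br(L/K) \le \log_p R+C$, where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
By inducing $\rho$, we may assume that $K=\Q_p$. Let $T=(\zeta_{p^n})_n-1 \in \C_p^\flat$, with valuation $v_T(T)=1$. Choose a finite tame extension $F$ of $\Q_p(\mu_{p^2})$ such that $\rho(G_F)$ is upper unitriangular in some basis, and such that the field of norms of $F(\mu_{p^\infty})$ is $E=k((T^{1/m}))$ with $p \nmid m$. The group $\Gal(F(\mu_{p^\infty})/F)$ has a generator $\gamma$ with $\gamma T=T+(1+T)T^{p^2}$. Thus $v_T(\gamma x-x) \ge v_T(x)+p^2-1$ on $E$.

Write $E=E^p \oplus E^0$ with $E^0=\bigoplus_{0<i<p}(1+T)^iE^p$. Each of the $p$ components of an element $x$ has valuation at least $v_T(x)-(p-1)$. Repeatedly replacing $y^p$ by $y$ therefore shows that every element is congruent modulo $\{y^p-y\}$ to an element of $E^0+T^{-1}\calO_E$. The identity
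\[
(\gamma-1)\bigl((1+T)^iy^p\bigr)=(1+T)^i\Bigl(\bigl((1+T^{p^2})^i-1\bigr)(\gamma y)^p+(\gamma y-y)^p\Bigr)
\]
shows that $\gamma-1$ preserves each summand of $E^0$ and raises valuations on it by exactly $p^2$. Hence
\begin{equation}
\label{E:gamma}
v_T(x) \ge v_T(\gamma x-x)-p^2-p \qquad \text{for } x \in E^0.
\end{equation}

Write $X^{(p)}$ for the entrywise $p$th power. By Hilbert's Theorem 90, there is an upper unitriangular $X$ over $E^{\mathrm{sep}}$ such that $X^{(p)}=AX$ and $gX=B_gX\rho(g)$ for $g \in G_F$. Here $A$ and $B_g$ are unitriangular over $E$, and $B_g$ depends only on $g|_{F(\mu_{p^\infty})}$. For $B=B_\gamma$, we have $B^{(p)}A=\gamma(A)B$. Modifying $X$ one superdiagonal at a time, we may assume that $a_{ij} \in E^0+T^{-1}\calO_E$ for $i<j$.

Let $\kappa=p^2+3p$. We claim that $a_{ij}$ and $b_{ij}^p$ have valuation at least $-\kappa(2(j-i)-1)$. Use induction on $j-i$, and put $N=2\kappa(j-i-1)$ and $b=b_{ij}$. Choose $a^0 \in E^0$ congruent to $a_{ij}$ modulo $T^{-1}\calO_E$. The $(i,j)$ entry of $B^{(p)}A=\gamma(A)B$ reads
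\[
(\gamma-1)a^0=b^p-b+r \qquad \text{with } v_T(r) \ge -N.
\]
Taking $E^p$-components gives $pv_T(b) \ge \min\{v_T(b),-N\}-p$, so $pv_T(b) \ge -N-2p$. Now \eqref{E:gamma} gives $v_T(a^0) \ge -N-\kappa$, proving the claim.

Multiply the $i$th row of $X$ by $T^{2\kappa(R-i)}$, and put $h=2\kappa pR$. For the new matrices, $A$ and $T^hA^{-1}$ are integral and $B \equiv 1 \pmod T$. It follows that $0 \le v_T(Xe) \le h$ for nonzero $e \in \F_p^R$. The operator $\Gamma \colon x \mapsto \gamma(x)B$ on row vectors is such that $\Gamma-1$ raises valuations by at least $1$. Since $\Gamma^{p^j}-1=(\Gamma-1)^{p^j}$, we have $B_g \equiv 1 \pmod{T^{p^j}}$ whenever $g$ fixes $\mu_{p^{j+2}}$.

Take $j$ minimal with $p^j \ge 4h$, and put $\varpi=\zeta_{p^{j+2}}-1$. The map $x \mapsto (x^{1/p^{j+2}})^\sharp$ identifies $\calO_{\C_p^\flat}/T^{p^j}$ with $\calO_{\C_p}/\varpi^{p^j}$. It sends $\calO_E$ into the image of $\calO_{F'}$, where $F'=F(\varpi^{1/m})$ for a suitable root. Lift the image of $A$ to $\tilde A$ over $\calO_{F'}$; then $\varpi^h\tilde A^{-1}$ is integral. By the contraction principle, an integral solution modulo $\varpi^{4h}$ of
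\begin{equation}
\label{E:system}
y^{(p)}=\tilde Ay
\end{equation}
is congruent modulo $\varpi^{2h}$ to a unique exact solution, defined over the same field. The vectors $Xe$ thus give $p^R$ solutions, permuted by $G_{F'}$ through $\rho$, whose differences have valuation at most $v(\varpi^h)$. There are no other solutions, since \eqref{E:system} defines an algebra of dimension at most $p^R$.

Let $M/F'$ be algebraic. An $\calO_{F'}$-algebra map $\calO_{LF'} \to \calO_M/p$ carries these solutions to approximate solutions that are still this far apart. So all solutions lie in $M$, and $LF' \subseteq M$. This is Fontaine's property $(P_{e_{F'}})$, and \cite[Proposition~1.5]{Fontaine85} gives $\br(LF'/F') \le 1+1/e_{LF'} \le 2$. Since $\br(F'/\Q_p) \le j+3$ and $j=\log_p R+O(1)$, we are done.
\end{proof}

\section{Doubly exponential growth}
\label{S:large}

Throughout this section, $\bar f$ is nonconstant and inseparable.

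\subsection{The generic disk}

Let $\mathcal K$ be the completion of $K(b)$ for the Gauss valuation, where $b$ is an indeterminate. The series
\[
g_k(X)=f^k(b+X)-f^k(b) \in \calO_{\mathcal K}[[X]]
\]
has Weierstrass degree $q^k$, and $g_k \to 0$ coefficientwise. Its derivative is a unit of $\calO_{\mathcal K}[[X]]$ times a constant of valuation $ks$. So its zero set $Y_k$ in the open unit disk has $q^k$ elements, and the valuations of the nonzero ones sum to $ks$. Fix $\epsilon_k>0$ smaller than all these valuations.

By the chain rule, the ratio of $g_{k+1}'/g_{k+1}'(0)$ to $g_k'/g_k'(0)$ lies in $1+g_k\calO_{\mathcal K}[[X]]$. Hence $\ell=\lim g_k/g_k'(0)$ exists on the open unit disk, vanishes on $\bigcup Y_k$, and satisfies $\ell' \in 1+X\calO_{\mathcal K}[[X]]$. Define
\[
S(X,Z)=\ell^{-1}(\ell(X)+\ell(Z)) \in \mathcal K[[X,Z]].
\]
We will show that $S$ has integral coefficients if Theorem~\ref{T:dichotomy}(a) fails. Neither this property nor $s$ is affected by enlarging $K$ or conjugating $f$ by $\PGL_2(\calO_K)$.

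\subsection{A branch approaching the generic point}

\begin{lemma}
\label{L:branch}
Let $a$ be nonexceptional. After enlarging $K$ and conjugating by $\PGL_2(\calO_K)$, there is an integral branch $(\alpha_n)$ above an iterated preimage $\alpha_0 \in K$ of $a$ with the following properties, where $L_n=K(\alpha_n)$.
\begin{enumerate}[\upshape (a)]
\item For each $h \in K(z)^\times$, we have $v(h(\alpha_n))=v_G(h)+O(2^{-n})$. Also $[L_n:K] \gg 2^n$.
\item For fixed $k$ and large $n$, the set $Y_{k,n}=\{y \in f^{-k}(\alpha_{n-k}) : v(y-\alpha_n) \ge \epsilon_k\}$ has $q^k$ elements, and the sum of $\max\{v(y-\alpha_n),0\}$ over all $y \ne \alpha_n$ in $f^{-k}(\alpha_{n-k})$ is $ks+o(1)$.
\item The sequence $\delta(L_n/K)-sn$ converges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On each residue disk $D$, use the coordinate $x_D=z-\zeta$ with $\zeta$ a Teichm\"uller representative, or $x_D=1/z$. Let $q_D \ge q$ be the multiplicity of $\bar f$ there. Put $\epsilon=1/(de_K)$. Newton polygons show that $f$ maps the annulus $0<v(x_D)<\epsilon/q_D$ with degree $q_D$ onto the annulus $0<v(x_{\bar f(D)})<\epsilon$, multiplying valuations by $q_D$.

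We claim that some iterated preimage $\alpha_0$ of $a$ lies in an annulus $0<v(x_D)<\epsilon$. The $\bar f$-orbits of the nonregular disks form a finite set $\Sigma$. The Gauss point is a repelling fixed point, so it lies in the Berkovich Julia set and is an accumulation point of the iterated preimages of $a$ \cite[Chapter~8]{Benedetto}. Thus either the claim holds, or some iterated preimage $\alpha$ lies in a disk outside $\Sigma$. In the latter case, all iterated preimages of that disk under $\bar f$ are regular. So for each $k$, some residue disk contains $q^k$ points of $f^{-k}(\alpha)$, two of which differ by an element of valuation at most $ks/(q^k-1)$. For large $k$, one of these two lies in the required annulus.

Follow any backward orbit of disks to obtain $\alpha_n$, with coordinates $x_n$ satisfying $v(x_n)=v(x_{n-1})/q_n$ and $q_n \ge q$. This gives (a). A backward orbit of $\bar f$ meets at most one of its infinitely many cycles, so after a conjugation over $K^{\ur}$ it avoids $\infty$. Finally enlarge $K$ to contain $\alpha_0$.

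(b) By (a), the Newton polygon of the numerator of $f^k(\alpha_n+X)-f^k(\alpha_n)$ converges to the polygon for $b$.

(c) Put $\delta_n=\delta(L_n/K)$ and $L_n'=L_nK^{\ur}$, and let $\varpi_n$ be a uniformizer of $L_n'$. As in \cite[\S2]{Sing}, the inequality $[L_n':L_{n-1}'] \le q_n$ shows that the positive integers $v(x_n)/v(\varpi_n)$ are nonincreasing. So for large $n$ they equal a constant $m$, and $[L_n':L_{n-1}']=q_n$. In particular, all elements of $Y_{k,n}$ are conjugate over $L_{n-k}'$.

Write $x_n=h_n(\varpi_n)$ with $h_n \in \calO_{K^{\ur}}[z]$ of degree less than $[L_n':K^{\ur}]$. For large $n$, its Weierstrass degree is $m$, so $h_n-x_n$ has $m$ zeros in the open unit disk. Fix $k$ with $q^k>m$. Each element of $Y_{k,n}$ gives a conjugate of $\varpi_n$ that differs from one of those zeros by an element of valuation at least $\epsilon_k/m$. Two conjugates share a zero, so $\delta_n-\delta_{n-k} \ge \epsilon_k/m$. Thus $\delta_n \to \infty$.

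Let $w_n$ be the valuation of the annihilator of $d\alpha_n=dx_n$ in $\Omega_{\calO_{\Kbar}/\calO_K}$. The annihilator of $d\varpi_n$ has valuation $\delta_n$ \cite[\S2]{Fontaine82}. The nonzero terms of $h_n'(\varpi_n)$ have distinct valuations, so $v(h_n'(\varpi_n)) \le v(m)+1$. Hence $0 \le \delta_n-w_n \le v(m)+1$, and $w_n \to \infty$.

Write $f=A/B$ with $A,B \in \calO_K[z]$ and $v_G(B)=0$. Differentiating $A(\alpha_n)=\alpha_{n-1}B(\alpha_n)$ gives $B(\alpha_n)\,d\alpha_{n-1}=(Bf')(\alpha_n)\,d\alpha_n$. For large $n$, the left side is nonzero, so
\[
w_n-w_{n-1}=v(f'(\alpha_n))=s+O(2^{-n}).
\]
The minimal polynomial of $\alpha_n$ over $L_{n-1}$ divides $A-\alpha_{n-1}B$, so $\delta_n-\delta_{n-1} \le v((Bf')(\alpha_n))=s+O(2^{-n})$. Thus $\delta_n-w_n$ is bounded, and its positive increments are summable. Both $\delta_n-w_n$ and $w_n-sn$ therefore converge.
\end{proof}

\subsection{Constructing the formal group}

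The last paragraph of the next proof follows an argument of Berger \cite{Berger17}.

\begin{theorem}
\label{T:integral}
If $\liminf p^{-sn}\log [K_n:K]=0$ for some nonexceptional $a$, then $S \in \calO_{\mathcal K}[[X,Z]]$.
\end{theorem}

\begin{proof}
We may take $a=\alpha_0$ in Lemma~\ref{L:branch}. Let $n \to \infty$ along a sequence on which $\log [K_n:K]=o(p^{sn})$. Fix $k$.

\emph{Step 1: transitivity.} Let $E/K$ be finite, and let $Q$ be the minimal polynomial of $\alpha_n$ over $EL_{n-k}$. By Lemma~\ref{L:branch}(b,c), uniformly in $E$,
\begin{equation}
\label{E:squeeze}
ks-o(1)-\delta(EL_{n-k}/L_{n-k}) \le \delta(EL_n/EL_{n-k}) \le v(Q'(\alpha_n)) \le ks+o(1).
\end{equation}
The last bound improves by $\epsilon_k$ if some element of $Y_{k,n}$ is not a root of $Q$. By Lemma~\ref{L:tower}(b), there is therefore a constant $C_k$ such that all elements of $Y_{k,n}$ are conjugate over $EL_{n-k}$ whenever $n$ is large and $\br(E/K) \le sn-C_k$.

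\emph{Step 2: a centralizer.} Let $M_n$ be the Galois closure of $L_n/K$. Let $P$ be the wild inertia subgroup of $\Gal(M_n/M_{n-l})$; it is normal in $\Gal(M_n/K)$. By Lemma~\ref{L:tower}(a), its fixed field has $\br \le s(n-l)+O(1)$. By Step~1, we can fix $l$, independent of $n$, so that $Y_{k,n} \subseteq P\alpha_n$.

Let $E$ be the fixed field of the centralizer of $P$ in $\Gal(M_n/K)$, so $\Gal(E/K) \le \Aut P$. The Frattini quotient of $P$ is a mod $p$ representation of dimension at most $\log_p [K_n:K]$. Since $P$ embeds in a power of the symmetric group on $d^l$ letters, its lower $p$-central series has length bounded independently of $n$. Hence the automorphisms of $P$ that act trivially on the Frattini quotient form a group with a normal series of bounded length and elementary abelian $p$-quotients. Lemma~\ref{L:mod p} now gives
\[
\br(E/K) \le \log_p\log_p [K_n:K]+O(1), \qquad \text{so} \qquad sn-\br(E/K) \to \infty.
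\]
An element that fixes $\alpha_n$ and centralizes $P$ fixes $P\alpha_n$ pointwise. Thus $Y_{k,n} \subseteq EL_n$.

\emph{Step 3: almost integral automorphisms.} By \eqref{E:squeeze} and Lemma~\ref{L:tower}(b), the conductor of $\calO_{EL_{n-k}}[\alpha_n]$ in $\calO_{EL_n}$ has valuation $v(Q'(\alpha_n))-\delta(EL_n/EL_{n-k})=o(1)$; see \cite[III, \S6]{Serre}. A uniformizer of $L_{n-k}$ also has valuation $o(1)$. So each $y \in Y_{k,n}$ equals $\alpha_n+\eta(\alpha_n)$ for a polynomial $\eta$ over $EL_{n-k}$, of degree less than $d^k$, whose coefficients have valuation at least $v(y-\alpha_n)-o(1)$. By Step~1, every $y' \in Y_{k,n}$ is $\sigma\alpha_n$ for some $\sigma$ fixing $EL_{n-k}$. Then $y'+\eta(y')=\sigma y \in Y_{k,n}$.

\emph{Step 4: passage to the limit.} Fix a nonprincipal ultrafilter on our sequence of $n$. Let $\Omega$ be the completion of the valued field of bounded sequences in $\Kbar$ modulo those tending to $0$ along the ultrafilter. By Lemma~\ref{L:branch}(a), sending $b$ to $(\alpha_n)$ embeds $\mathcal K$ in $\Omega$. Factoring the numerator of $f^k(\alpha_n+X)-f^k(\alpha_n)$ shows that $Y_k$ consists of the classes of sequences in $Y_{k,n}-\alpha_n$. So for each nonzero $y \in \bigcup Y_j$ and each large $k$, Step~3 gives
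\[
t_k \in X+y\,\calO_\Omega[X] \qquad \text{with} \qquad t_k(0)=y \quad \text{and} \quad t_k(Y_k) \subseteq Y_k.
\]
Since $\ell'$ is integral, Taylor's formula bounds the coefficients of $\ell \circ t_k-\ell$ by $\max_{i \ge 1}|y^i/i|$. This series vanishes on $Y_k$, so it is $g_k$ times a series with the same bound. Hence $\ell \circ t_k \to \ell$ coefficientwise. As $\ell'(y) \ne 0$, the $t_k$ converge coefficientwise to the unique series $t$ with $t(0)=y$ and $\ell \circ t=\ell$. Thus $t$ is integral.

With $\partial=\ell'(X)^{-1}d/dX$, we have $S(X,Z)=\sum_i (\partial^iX)\,\ell(Z)^i/i!$. The coefficient $S_j(X)$ of $Z^j$ therefore lies in $\calO_{\mathcal K}[[X]][1/p]$, and $S(y,Z)=t(Z)$. So $|S_j(y)| \le 1$ for every nonzero $y \in \bigcup Y_k$. These $y$ have absolute values tending to $1$, and $\mathcal K$ is discretely valued, so $|S_j(y)|$ tends to the Gauss norm of $S_j$. Thus $S_j$ is integral.
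\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dichotomy}]
Suppose that (a) fails, so $S$ is integral. Let $\beta$ be as in (b). The coefficients of $\ell$ and $S$ are Gauss norm limits of rational functions of $b$ with no poles in the residue disk of $\beta$. Evaluation at $\beta$ does not increase the norm of such functions. Hence $S$ specializes to a formal group over $\calO_{K(\beta)}$. Its logarithm conjugates $g(z)=f^r(\beta+z)-\beta$ to multiplication by $\lambda=g'(0)$, so $g$ is an endomorphism.

The kernels of the $g^n$ give infinitely many torsion points, so the height $H$ is finite. By \cite{Lubin}, $[\Q_p(\lambda):\Q_p]$ divides $H$, and $g$ has Weierstrass degree $p^{Hv(\lambda)}$. This degree is $q^r$ and $v(\lambda)=rs$, so $H=(\log_p q)/s$.

Suppose that $q=d$, that (b) holds, and that $a$ lies in the disk of $\beta$. Then all of $f^{-rn}(a)$ lies in this disk and is a torsor under $\ker g^n$. So an open subgroup of $G(\infty)$ embeds in the affine group of the Tate module, and $\log [K_n:K] \ll n$. The reverse inequality follows from Lemma~\ref{L:branch}(a). Cycles of regular disks exist because $\bar f$ has infinitely many cycles, so (a) fails.
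\end{proof}

\begin{corollary}
Let $f(z)=z^{p^h}-c$ with $h \ge 2$ and $0 \ne c \in \calO_K$. Then $G(\infty)$ has positive Hausdorff dimension for every $a \in K$.
\end{corollary}

\begin{proof}
Here $p^s=q=d$. At least $d-1$ fixed points $\beta$ are units, and they lie in distinct regular disks. In case (b), the height is $1$, so each multiplier $d(1+c/\beta)$ lies in $\Q_p$. Then the ratios of these $\beta$ lie in $\Z_p^\times$, forcing $d-1 \le p-1$. So (a) holds.
\end{proof}

\section{Polynomials of degree $p$}
\label{S:degree p}

Theorem~\ref{T:degree p} follows from the next lemma together with Theorems \ref{T:dichotomy} and~\ref{T:Frobenius}(a).

\begin{lemma}
\label{L:descent}
Let $f$ be a polynomial of degree $p$ with good inseparable reduction that satisfies Theorem~\ref{T:dichotomy}\textup{(b)}. Then $f$ is affinely conjugate to a polynomial over $\calO_F$ that reduces to $z^p$ and fixes $0$ with multiplier $\lambda$, where $F=\Q_p(\lambda)$ is totally ramified over $\Q_p$ with uniformizer $\lambda$.
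\end{lemma}

\begin{proof}
Conjugate so that $\bar f=z^p$. The $p$ finite fixed points reduce to the elements of $\F_p$. There are at most $p-1$ finite critical points, so one fixed point lies in a regular disk. Move it to $0$, and move another to $1$; this preserves $\bar f$.

Now $f$ is an endomorphism of a formal group $\Phi$ of height $H$, with $v(\lambda)=1/H$ and $[F:\Q_p]$ dividing $H$. So $F$ is totally ramified of degree $H$ with uniformizer $\lambda$, and $\Phi$ is a formal $\calO_F$-module of height $1$. Enlarge $K$ to be Galois over $F$, and let $\varpi$ be its uniformizer. Over the completion $\calO$ of $\calO_{K^{\ur}}$, all such formal modules are isomorphic \cite[\S\S1, 4]{Drinfeld}. Hence $f \circ g=g \circ (z^p+\lambda z)$ for some invertible $g \in z\calO[[z]]$. The reduction of $g$ commutes with $z^p$, so it lies in $\F_p[[z]]$.

Let $\sigma \in \Gal(K^{\ur}/F)$, and put $h=g^\sigma \circ g^{-1}$. Then $h \circ f=f^\sigma \circ h$ and $h \equiv z \pmod\varpi$. Suppose that $h=z+\varpi^j\eta$ with $j \ge 1$ and $\eta$ integral. Since $\bar f'=0$,
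\[
f^\sigma(z)-f(z) \equiv \varpi^j\eta(z^p) \pmod{\varpi^{j+1}}.
\]
The left side has degree at most $p$ and vanishes at $0$ and $1$. So $\bar\eta$ has degree at most $1$ and vanishes at $0$ and $1$, whence $\bar\eta=0$. By induction $h=z$, and $f^\sigma=f$.
\end{proof}

\section{Frobenius lifts}
\label{S:analytic}

In this section and the next, $f$ is a Frobenius lift over $F$, and we rescale $v$ so that $v(\pi)=1$. Then $f \in \calO_F\langle z\rangle$. Conjugating by $1/z$ if necessary, we assume that $v(a) \ge 0$.

\subsection{Period rings}

We recall some facts from \cite{FF} and \cite[\S\S II.1--II.2]{FS}. Let $W=W_{\calO_F}(\calO_{\C_p^\flat})$, with $q$-Frobenius $\varphi$. The map $\theta \colon W \to \calO_{\C_p}$ has kernel generated by $\pi-[\pi^\flat]$. For $r>0$, put $v_r(\sum \pi^i[x_i])=\inf_i(ir+v(x_i))$. This is concave in $r$, and $v_{qr}(\varphi x)=qv_r(x)$.

For a compact interval $J$, let $B_J$ be the completion of $W[1/\pi,1/[\pi^\flat]]$ for the norm $\|x\|=\max_{r \in J}q^{-v_r(x)/r}$. It is the ring of functions on an affinoid $\mathcal Y_J$ in a curve $\mathcal Y$. Points of $\mathcal Y$ will be classical points; one of them is $\theta$, at $r=1$. An element of $W$ that is nonzero modulo $\pi$, and whose image in $W_{\calO_F}(\overline\F_p)$ has valuation $m<\infty$, has $m$ zeros on $\mathcal Y$, counted with multiplicity. There is a function $t$ on $\mathcal Y$ with $\varphi t=\pi t$ whose zeros are simple and form the orbit $\varphi^\Z\theta$.

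Fix a rational $\rho$ with $\rho<1<q\rho$. Put $J=[\rho,q\rho]$ and $B=B_J$; this is a principal ideal domain. Both $\varphi$ and restriction map $B$ to $B_{[q\rho,q\rho]}$, and equations involving $\varphi$ are understood there. The map $\varphi-\pi^i$ computes the cohomology of $\calO(i)$ on $\mathcal Y/\varphi^\Z$. In particular, $\varphi-1$ has kernel $F$, and
\begin{equation}
\label{E:fundamental}
0 \longrightarrow Ft \longrightarrow B \xrightarrow{(\varphi-\pi,\ \theta)} B_{[q\rho,q\rho]} \oplus \C_p \longrightarrow 0
\end{equation}
is exact. The group $G_K$ acts on $B$ by $F$-linear isometries commuting with $\varphi$ and $\theta$.

\subsection{Branches as solutions of a Frobenius equation}

The following construction is standard; compare \cite{CD}. A branch $x=(\alpha_n)$ defines $T_x=(\alpha_n \bmod \pi) \in \calO_{\C_p^\flat}$. The map $u \mapsto f(\varphi^{-1}u)$ is a $\pi$-adic contraction on the lifts of $T_x$ to $W$. Its fixed point $u_x$ satisfies
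\[
\varphi u_x=f(u_x), \qquad \theta(\varphi^{-n}u_x)=\alpha_n, \qquad \sigma u_x=u_{\sigma x} \quad \text{for } \sigma \in G_K.
\]

Let $\bar h \in \F_q[z]$ be the reduction of $f'/\pi$, which is nonzero. Call $a$ \defi{deep} if $v(\bar h(T_x))<\rho$ for every branch $x$ above $a$. In that case $v(f'(\alpha_n))=1+q^{-n}v(\bar h(T_x))$, so the preimages of $a$ form a complete $q$-ary tree. If $a$ is not periodic, then no $T_x$ lies in $\overline\F_p$, so $v(\bar h(T_x))$ is bounded, by compactness. Thus all points of $f^{-m}(a)$ are deep for large $m$.

\begin{lemma}
\label{L:metric}
Let $a$ be deep. If branches $x,x'$ above $a$ agree at level $n$ but not at level $n+1$, then $\|u_x-u_{x'}\| \asymp q^{-n}$, uniformly in $x$, $x'$, and $n \ge 0$.
\end{lemma}

\begin{proof}
The difference is killed by $\theta\varphi^{-j}$ for $0 \le j \le n$, so it equals $\eta\prod_{j=0}^n(\pi-[\pi^\flat]^{q^j})$ with $\eta \in W$. The product has norm $\asymp q^{-n}$. Since $0 \le v_r(\eta) \le v(\eta \bmod \pi)$, it suffices to prove that $v(T_x-T_{x'}) \le q^{n+1}/(q-1)+1$.

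Put $d_j=\alpha_j'-\alpha_j$ and $\nu=1/(q-1)+q^{-n-1}$. If $v(d_{n+1})>\nu$, then the linear term strictly dominates in the Taylor expansion of $f(\alpha_{n+1}+d_{n+1})-f(\alpha_{n+1})=0$, which is impossible. So $v(d_{n+1}) \le \nu$. Since $d_{n+1} \equiv d_{n+2}^q \pmod{\pi d_{n+2}}$, we get $v(d_{n+2}) \le \nu/q<1$. Thus $v(T_x-T_{x'})=q^{n+2}v(d_{n+2}) \le q^{n+1}\nu$.
\end{proof}

Howe and Li \cite{HL} used the implicit function theorem in Banach spaces to produce finite-dimensional manifolds inside Banach--Colmez spaces. The same device applies here.

\begin{lemma}
\label{L:chart}
Let $a$ be deep, let $x$ be a branch above $a$, and put $u=u_x$. There are arbitrarily small balls about $u$ in $B$ in which the solutions of $\varphi U=f(U)$, $\theta U=a$ are parametrized by a series
\[
U(\xi)=u+\sum_{j \ge 1}U_j\xi^j \qquad (\xi \in \calO_F)
\]
with the following properties.
\begin{enumerate}[\upshape (a)]
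\item We have $\|U(\xi)-U(\xi')\|=\|U_1\|\,q^{-v(\xi-\xi')}$. The ideal $\ker\theta$ of $B$ contains all $U_j$ and is generated by $U_1$.
\item If $\sigma \in G_K$ preserves the ball, then $\sigma U(\xi)=U(h_\sigma(\xi))$ for a series $h_\sigma \in \calO_F[[\xi]]$ whose $j$th coefficient is divisible by $\pi^{j-1}$ for $j \ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of the equations at $u$ is $\eta \mapsto (\varphi\eta-f'(u)\eta,\theta\eta)$. Put $e=\bar h(T_x)$. Then $f'(u)/\pi \in [e](1+(\pi/[e])W)$, which is a unit of $B$ because $v(e)<\rho$. Solving Artin--Schreier equations successively gives $y_i \in \C_p^\flat$ with $v(y_i^q) \ge -iv(e)$ such that
\[
\eta_0=[e^{1/(q-1)}]\prod_{i \ge 1}(1+\pi^i[y_i]) \in B^\times \qquad \text{satisfies} \qquad \varphi\eta_0=(f'(u)/\pi)\eta_0.
\]
By \eqref{E:fundamental}, the derivative is surjective with kernel $F\eta_0t$.

By the Hahn--Banach theorem, $B$ has a projection of norm $1$ onto this line. The implicit function theorem \cite[5.6.7]{Bourbaki} parametrizes the nearby solutions analytically by their projections. So $U_1 \in F^\times\eta_0t$, and $\mu(U(\xi)-u)=\xi$ for a linear form $\mu$ of norm $\|U_1\|^{-1}$. After rescaling $\xi$, we have $\|U_j\| \le q^{1-j}\|U_1\|$ for all $j$, and (a) follows. For (b), use
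\[
h_\sigma(\xi)=\mu(\sigma u-u)+\sum_{j \ge 1}\mu(\sigma U_j)\xi^j. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Frobenius}\textup{(a)}]
Suppose first that $a$ is deep. By Lemma~\ref{L:metric}, the $u_x$ form a compact set. Cover it by finitely many balls as in Lemma~\ref{L:chart}. An open subgroup of $G_K$ preserves each ball. For $\sigma$ in this subgroup, Lemma~\ref{L:metric} shows that the action on $f^{-n}(a)$ is determined by the series $h_\sigma$ modulo $\pi^{n+O(1)}$. By Lemma~\ref{L:chart}(b), there are $q^{O(n^2)}$ possibilities.

If $a$ is not periodic, apply this to each point of $f^{-m}(a)$ for a large $m$, and take the compositum. If $a$ is periodic, apply the nonperiodic case to the finitely many points outside its cycle that map into the cycle.
\end{proof}

\section{Intermediate growth}
\label{S:quadratic}

Assume now that $f(0)=0$ and that $a$ is a nonexceptional point of the open unit disk $\DD$. For lower bounds, we may replace $a$ by an iterated preimage. So assume that $a$ is deep and that $v(T_x)<\rho$ for all $x$. Let $P$ be the minimal polynomial of $a$ over $F$. Call a branch $x$ \defi{admissible} if
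\begin{itemize}
\item $P(u_x)$ has a simple zero at $\theta$, and
\item at some point of $\mathcal Y$ outside $\varphi^\Z\theta$, the value of $u_x$ is a wandering critical point of $f$.
\end{itemize}
Both conditions persist when $a$ and $u_x$ are replaced by $\alpha_m$ and $\varphi^{-m}u_x$.

\begin{lemma}
\label{L:admissible}
Let $\gamma \in \DD$ be a wandering critical point. An admissible branch exists if either
\begin{enumerate}[\upshape (a)]
\item no $F$-conjugate of $\gamma$ is an iterated image or preimage of $a$, or
\item $\gamma \in \pi^2\calO_F$ is an iterated image of $a$ and is the only wandering critical point in $\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a chart, $\theta(P(U(\xi))/t)$ is a convergent series in $\xi$ with nonzero linear coefficient $P'(a)\theta(U_1/t)$. So the first condition holds for all but finitely many branches in the chart. Fix one for which it holds.

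Let $Q$ be the minimal polynomial of $\gamma$ over $F$. The image of $u_x$ in $W_{\calO_F}(\overline\F_p)$ is $0$, so $Q(u_x)$ has $v(Q(0)) \ge 1$ zeros on $\mathcal Y$. The values of $u_x$ on $\varphi^\Z\theta$ are iterated images and preimages of $a$. In case (a), no zero lies in this orbit. In case (b), there are at least two zeros, counted with multiplicity. Only one lies in the orbit, corresponding to the unique $j$ with $f^j(a)=\gamma$, and it is simple because $(f^j)'(a) \ne 0$.
\end{proof}

Both hypotheses of Lemma~\ref{L:admissible} pass from $a$ to its iterated preimages. So Theorem~\ref{T:Frobenius}(b) follows from the next theorem, whose proof occupies the rest of this section.

\begin{theorem}
\label{T:quadratic}
If there is an admissible branch, then $\log [K_n:K] \gg n^2$.
\end{theorem}

Fix an admissible $x$, with stabilizer $H \le G_K$ and chart $U$. Put $T=T_x$, $u=u_x$, and $u_n=\varphi^{-n}u$. After moving $a$ along $x$, we may assume that there is a point $y \ne \theta$ of $\mathcal Y_J$ such that $u(y)$ is an iterated preimage of a wandering critical point. We will show that the series $h_\sigma$ for $\sigma \in H$ preserve no differential, affine structure, or projective structure at $\xi=0$.

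\subsection{Decompletion}

First, $\C_p^\flat$ is the completed algebraic closure of $\F_q((T))$. Indeed, the zeros of $P(u)$, including $\theta$, are defined over that subfield. Its untilt at $\theta$ is then a complete algebraically closed subfield of $\C_p$, hence all of $\C_p$.

So the absolute Galois group of $\F_q((T))$ acts on $B$. It fixes every $u_n$ and permutes the finitely many zeros of $P(u)$. Choose an open normal subgroup $H'$ that fixes these zeros and whose resulting action on $B/\ker\theta=\C_p$ fixes $K$. It fixes each $\alpha_n$, so it acts on $B$ through $H$. Let $E$ be the finite extension of $\F_q((T))$ corresponding to $H'$, and let $\Gamma$ be its Galois group.

The Laurent series over $\calO_F$ that converge on some annulus $0<v(z)<\epsilon$ form a henselian discrete valuation ring, with Frobenius $z \mapsto f(z)$. Its unramified extension with residue field $E$ is a ring of the same kind, in a variable $w$, over an unramified extension $F'$ of $F$. The map $z \mapsto u$ extends to an embedding of this ring in the overconvergent Witt vectors, compatible with $\varphi$ and the Galois action \cite[\S2]{Kedlaya}. Put $w_n=\varphi^{-n}w$, and let $A_n$ be the closure of $F'[w_n^{\pm 1}]$ in $B$. By overconvergence, the following hold for all large $n$:
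\begin{itemize}
\item $\|w_n/[\bar w^{1/q^n}]-1\| \le q^{-1/2}$, and $A_n$ is the ring of functions on a closed annulus;
\item $u_n \in A_n \subseteq A_{n+1}$;
\item $\Gamma$ acts on $A_n$, and $A_n^\Gamma$ consists of the $g(u_n)$ with $g$ analytic over $F$ on the annulus $\mathbb A_n$ given by $v(T)/(q^{n+1}\rho) \le v(z) \le v(T)/(q^n\rho)$.
\end{itemize}

By Galois descent \cite[Chapter~7]{FF}, $B^{H'}$ is the ring $B_J$ attached to the completed perfection of $E$, and its points are the $H'$-orbits of points of $\mathcal Y_J$. It has the orthogonal $F'$-basis $[\bar w^e]$, for $e \in \Z[1/p]$. Hence the monomials $w_n^j\prod_{i>n}w_i^{c_i}$, with $j \in \Z$ and $0 \le c_i<q$ almost all zero, also form an orthogonal basis. Discarding the monomials with some $c_i \ne 0$ defines an $A_n$-linear projection $R_n \colon B^{H'} \to A_n$ of norm $1$, analogous to the normalized traces of \cite{CC}. We have $R_ng \to g$ for every $g$. The same projections exist at the two endpoints of $J$, and $\varphi R_{n+1}=R_n\varphi$.

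\begin{lemma}
\label{L:decompletion}
Let $k \ge 1$, and let $D \in U_1^{-k}B$ be fixed by $H$. Suppose that $f'(u)^k\varphi D=D+g$ with $g \in A_n$ for large $n$. Then $P(u)^kD \in A_n$ for large $n$.
\end{lemma}

\begin{proof}
The zeros of $P(u)$ give distinct points of $B^{H'}$. By density, they give distinct points of $A_n$ for large $n$. Since $\theta$ is a simple zero, an irreducible factor $\Pi$ of $P(u)$ in some $A_{n_0}$ generates $\ker\theta$ in $B$. For $n \ge n_0$, put
\[
e_n=(U_1/\Pi)^k\bigl(\Pi^kD-R_n(\Pi^kD)\bigr) \in B.
\]
Then $e_n \to 0$. At the endpoints of $J$, the element $\Pi$ is invertible, and $e_n=U_1^k(D-R_nD)$. Applying $1-R_n$ to the equation for $D$, and using $\varphi U_1=f'(u)U_1$, gives $\varphi e_{n+1}=e_n$.

So the functions $\varphi^je_{n+j}$ on $\mathcal Y_{q^jJ}$, for $j \ge 0$, glue to a function $e$ on the region $r \ge \rho$. Since $e_{n+j} \to 0$, we have $v_r(e)/r \to \infty$ as $r \to \infty$. By concavity of $v_r(e)$, this forces $e=0$. Thus $\Pi^kD \in A_n$.
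\end{proof}

\subsection{Absence of invariant structures}

\begin{lemma}
\label{L:differential}
Let $\Phi=\phi(z)\,dz^k$, with $k \ge 1$, be meromorphic on an annulus $\mathbb A=\{0<v(z) \le \epsilon\}$. Suppose that $f^*\Phi=\Phi$ near the boundary of $\DD$, and that the poles of $\Phi$ lie in the backward orbit of a finite set $\Sigma$. Then $\Phi$ vanishes at every point of $\mathbb A$ that is an iterated preimage of a wandering critical point $\gamma$.
\end{lemma}

\begin{proof}
The disks $f^N(\DD-\mathbb A)$ shrink to $0$. On the complement of the $N$th disk, $q^{-N}$ times the trace of $\Phi$ under $f^N$ is meromorphic, and it agrees with $\Phi$ near the boundary. So $\Phi$ extends meromorphically to $\DD-\{0\}$, and $f^*\Phi=\Phi$ by analytic continuation.

Add the critical points to $\Sigma$. Let $\beta=f^j(\gamma)$ with $j$ large, so that the forward orbit of $\beta$ avoids $\Sigma$. If $\alpha \in \Sigma$ and $f^i(\alpha)=\beta$, then $i$ is unique, $i \ge j-O(1)$, and the multiplicity of $f^i$ at $\alpha$ is $O(1)$, all because $\gamma$ is wandering. So the proportion of $f^{-N}(\beta)$, counted with multiplicity, that lies in the backward orbit of $\Sigma$ is $O(q^{-j})$, hence less than $1$. For large $N$, we obtain a point of $f^{-N}(\beta) \cap \mathbb A$ at which $\Phi$ is regular and $f^N$ is \'etale. Thus $\Phi$ is regular at $\beta$. Pulling back through $\gamma$ proves the lemma.
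\end{proof}

Let $\omega=g(z)\,dz$ be the differential of the K\oe nigs coordinate of $f$ at $0$ if $f'(0) \ne 0$, and the logarithmic differential of the B\"ottcher coordinate otherwise. It is defined over $F$, and
\begin{equation}
\label{E:omega}
f^*\omega=\lambda\omega,
\end{equation}
where $\lambda$ is $f'(0)$ or the multiplicity of $f$ at $0$, respectively. This equation extends $\omega$ meromorphically to $\DD$. All its zeros and poles are iterated preimages of critical points, and it vanishes at every iterated preimage of a wandering critical point.

Let $\calS_1h=h''/h'$, and let $\calS_2h=(\calS_1h)'-\tfrac12(\calS_1h)^2$ be the Schwarzian derivative. For $k=1,2$, we have the chain rule $\calS_k(h_1 \circ h_2)=((\calS_kh_1) \circ h_2)\,(h_2')^k+\calS_kh_2$.

\begin{lemma}
\label{L:no structure}
\hfill
\begin{enumerate}[\upshape (a)]
\item For some $\sigma \in H$, the number $h_\sigma'(0)$ is not a root of unity.
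\item For $k=1,2$, no $\kappa \in F$ satisfies $(\calS_kh_\sigma)(0)+\kappa=h_\sigma'(0)^k\kappa$ for all $\sigma \in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, let $k$ be the number of roots of unity in $F$, and put $D=U_1^{-k}$ and $Z=0$. If (b) fails, put
\[
D=U_1^{-k}\bigl((\calS_kU)(0)+\kappa\bigr) \qquad \text{and} \qquad Z=-\calS_k\Bigl(\int\omega\Bigr).
\]
In either case $D \in U_1^{-k}B$, by Lemma~\ref{L:chart}(a). Applying the chain rule to $\sigma U=U \circ h_\sigma$ shows that $H$ fixes $D$. Applying it to $\varphi U=f \circ U$ and to \eqref{E:omega} shows that $D$ and $Z(u)$ solve the same equation: $f'(u)^k\varphi D=D$ in the first case, and $f'(u)^k\varphi D=D+(\calS_kf)(u)$ in the second.

By Lemma~\ref{L:decompletion}, for large $n$ the element
\[
\Delta=(f^n)'(u_n)^k\,(D-Z(u))
\]
lies in the fraction field of $A_n$. It satisfies $f'(u_n)^k\varphi\Delta=\Delta$. The $i$th elementary symmetric function of its $\Gamma$-conjugates is $\phi_i(u_n)$, for a meromorphic function $\phi_i$ on $\mathbb A_n$ defined over $F$. On the outer boundary circle of $\mathbb A_n$, the form $\phi_i\,dz^{ik}$ agrees with its pullback by $f$. So its successive pullbacks glue to an invariant form on an annulus reaching the boundary of $\DD$. Its poles lie in the backward orbit of the critical points and the roots of $P$.

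By Lemma~\ref{L:differential}, every $\phi_i(u_n)$ with $i \ge 1$ vanishes at $y$. Hence $\Delta$ vanishes at $y$. So does $D-Z(u)$, since $(f^n)'(u_n) \in B^\times$. But $U_1(y) \ne 0$, because $y \ne \theta$. In the first case, $D-Z(u)$ is therefore a unit at $y$. In the second, $D$ is regular at $y$, while $Z(u)$ has a pole there because $\omega$ vanishes at $u(y)$. Either way we have a contradiction.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{T:quadratic}]
The $h_\sigma$ for $\sigma \in H$ form a compact group $\mathcal G$ of series fixing $0$. Choose $h_0 \in \mathcal G$ such that $\chi=h_0'(0)$ is not a root of unity. For $k=1,2$, the maps $\kappa \mapsto h'(0)^{-k}(\kappa+(\calS_kh)(0))$ define an affine action of $\mathcal G$ on $F$. By Lemma~\ref{L:no structure}(b), some element moves the unique fixed point of $h_0$. Its commutator with $h_0$ has derivative $1$ and nonzero $\calS_k$ at $0$.

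On the subgroup where $h'(0)=1$, the map $h \mapsto ((\calS_1h)(0),(\calS_2h)(0))$ is a homomorphism onto a $\Z_p$-submodule of $F^2$. This submodule is stable under multiplication by $(\chi,\chi^2)$. The minimal polynomial of $\chi$ over $\Q_p$ does not vanish at $\chi^2$, since $\chi$ is not a root of unity. So the submodule contains a nonzero element with first coordinate $0$. Thus $\mathcal G$ contains
\[
g_1=\xi+b_1\xi^2+\cdots \qquad \text{and} \qquad g_2=\xi+b_2\xi^3+\cdots \qquad \text{with } b_1b_2 \ne 0.
\]
For $j \ge 2$, put $g_{j+1}=[g_1,g_j]$. Then $g_j=\xi+b_j\xi^{j+1}+\cdots$ with $b_j=\pm(j-2)!\,b_1^{j-2}b_2$, so $v(b_j)=O(j)$.

Consider the $p^{N^2}$ products $g_1^{m_1} \circ \cdots \circ g_N^{m_N}$ with $0 \le m_j<p^N$. If $h$ is the quotient of two of them, then some coefficient of $h(\xi)-\xi$ has valuation $O(N)$. By Lemma~\ref{L:chart}(b) and Weierstrass preparation, there are $O(N)$ points $z_i \in \calO_{\C_p}$ such that
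\[
v(h(\xi)-\xi)=O(N)+\sum_i v(\xi-z_i) \qquad \text{for } \xi \in \calO_F.
\]
Average this over the coordinates $\xi$ of the branches in the chart, using the uniform measure on branches. By Lemma~\ref{L:metric}, the set where $v(\xi-z_i) \ge j$ has measure $O(q^{-j})$. So the average is $O(N)$, and $v(h(\xi)-\xi)=O(N)$ for some branch. By Lemma~\ref{L:metric} again, $h$ moves that branch at a level $O(N)$. Hence $[K_{CN}:K] \ge p^{N^2}$ for some constant $C$.
\end{proof}

\section{The polynomials $z^p-c$}
\label{S:unicritical}

We return to the normalization $v(p)=1$, and write $v_F$ for the valuation with $v_F(F^\times)=\Z$.

\begin{proof}[Proof of Theorem~\ref{T:unicritical}]
If $v(c) \ge 0$, then $f$ has good inseparable reduction with $s=1$. If $v(c)<0$, then a fixed point $b$ has valuation $v(c)/p$. In that case the conjugate $(z+b)^p-b^p$ has good inseparable reduction, with $s=1+(p-1)v(c)/p$.

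(a) Suppose that the bound fails. By Theorem~\ref{T:dichotomy}, Lemma~\ref{L:descent} applies. The leading coefficient of the resulting polynomial is $1$ modulo $\lambda$, so a scaling over $F$ makes it monic. It then equals $(z+b)^p-b^p$ with $b \in F$ and $\lambda=pb^{p-1}$. So $f$ is conjugate to $z^p-(b^p-b)$, and $c=\zeta(b^p-b)$ for some $\zeta \in \mu_{p-1}$. Replacing $b$ by $\zeta b$ shows that $c$ is special.

(b,c) Suppose that $c$ is special. The model above is a Frobenius lift over $F=\Q_p(b)$, so Theorem~\ref{T:Frobenius}(a) and Lemma~\ref{L:branch}(a) give $n \ll \log [K_n:K] \ll n^2$. In particular, Theorem~\ref{T:dichotomy}(b) holds. This settles the base points in cycles of regular disks: those with $v(a)=0$ if $v(c)>0$, and those with $v(a-b) \ge 0$ if $v(c)<0$.

Suppose that $v(c)>0>v(a)$. In the coordinate $w=1/z$, the map is $\tilde f(w)=w^p/(1-cw^p)$. The equation $h(\tilde f(w))=(1-cw^p)h(w)^p$ has a solution $h \in 1+w\Z_p[[w]]$. Indeed, it holds modulo $p$ for every such $h$, and finding each new coefficient requires just one division by $p$, as in Dwork's lemma. Thus $wh(w)$ conjugates $\tilde f$ to $w^p$ on the open unit disk, and Kummer theory gives $\log [K_n:K] \ll n$. Kummer theory also handles $p=c=2$, where $f$ is a Chebyshev polynomial.

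In the remaining cases, $a$ lies in the residue disk of the critical point $0$, for our model. We check that $0$ is wandering. If $v(c)<0$, its orbit tends to $\infty$. If $v(c)>0$, its orbit lies in $\Z_p$ and tends to the fixed point $\beta$ with $v(\beta)=v(c)$. To land on $\beta$, it must pass through $\zeta\beta$ with $1 \ne \zeta \in \mu_p \cap \Q_p$, so $p=2$. The valuations of $f^i(0)-\beta$ for $i \ge 1$ increase strictly from $v(\beta^2) \ge v(2\beta)$. So we must have $f(0)=-\beta$, which gives the excluded case $c=2$.

Use the coordinate $z-\beta$ if $v(c)>0$, and $1/(z-b)$ if $v(c)<0$. This puts us in the setting of Section~\ref{S:quadratic}, with a single wandering critical point $\gamma=-\beta$ or $\gamma=-1/b$ in $F$. We have $v_F(\gamma)=v(c)$ in the first case, and $v_F(\gamma)=([F:\Q_p]-1)/(p-1)$ in the second. Hence $v_F(\gamma)=1$ if and only if $v(c)=\pm 1$.

Suppose that $a$ is not an iterated preimage of $-c$. If $a=f^j(0)$, then $j \ge 2$, and we replace $a$ by its preimage $\zeta_pf^{j-1}(0)$. Now the critical point is neither an iterated image nor an iterated preimage of $a$. So Theorem~\ref{T:Frobenius}(b) gives growth $n^2$.

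Suppose instead that $a$ is an iterated preimage of $-c$. Since $f^{-1}(-c)=\{0\}$, we may assume that $a$ is an iterated preimage of the critical point. If $v(c) \ne \pm 1$, then Lemma~\ref{L:admissible}(b) and Theorem~\ref{T:quadratic} give growth $n^2$.

Finally, let $v(c)=\pm 1$. We must prove linear growth, and it suffices to treat deep $a$. The constant in \eqref{E:omega} is $\lambda=p\beta^{p-1}$ or $\lambda=p$, so $v_F(\lambda)=p$ in both cases. The form $\omega=g\,dz$ is regular on $\DD-\{0\}$ and vanishes to order $p-1$ at $a$. On a small chart, put
\[
L(\xi)=\int_u^{U(\xi)}\omega=\sum_{i \ge 1}\frac{g^{(i-1)}(u)}{i!}(U(\xi)-u)^i.
\]
Then $L(\xi) \in t^pB$ and $\varphi L(\xi)=\lambda L(\xi)$. The unit $\lambda/\pi^p$ equals $\varphi(\eta)/\eta$ for some $\eta \in W_{\calO_F}(\overline\F_p)^\times$, so these two conditions define the Galois-stable line $F\eta t^p$. Since $L'(0)=g(u)U_1 \ne 0$, the map $L$ is an analytic coordinate on a small enough chart. Moreover,
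\[
L(h_\sigma(\xi))=L(h_\sigma(0))+\sigma L(\xi),
\]
so every $h_\sigma$ is affine in this coordinate. The count in the proof of Theorem~\ref{T:Frobenius}(a) now gives $q^{O(n)}$ possibilities, and $\log [K_n:K] \ll n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Basilica} F. Ahmad, R. L. Benedetto, J. Cain, G. Carroll, and L. Fang, \emph{The arithmetic basilica: a quadratic PCF arboreal Galois group}, arXiv:1909.00039.

\bibitem{AHPW} J. Anderson, S. Hamblen, B. Poonen, and L. Walton, \emph{Local arboreal representations}, Int. Math. Res. Not. \textbf{2018}, 5974--5994.

\bibitem{BP} M. Barcau and V. Pa\c{s}ol, \emph{Iterated extensions and the ramification dichotomy}, arXiv:2606.29310.

\bibitem{Benedetto} R. L. Benedetto, \emph{Dynamics in one non-archimedean variable}, Grad. Stud. Math. 198, Amer. Math. Soc., 2019.

\bibitem{BGJT} R. L. Benedetto, D. Ghioca, J. Juul, and T. J. Tucker, \emph{Specializations of iterated Galois groups of PCF rational functions}, arXiv:2309.00840.

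\bibitem{Berger16} L. Berger, \emph{Iterated extensions and relative Lubin--Tate groups}, arXiv:1411.7064.

\bibitem{Berger17} L. Berger, \emph{Lubin's conjecture for full $p$-adic dynamical systems}, Publ. Math. Besan\c{c}on (2016), 19--24.

\bibitem{Bourbaki} N. Bourbaki, \emph{Vari\'et\'es diff\'erentielles et analytiques, fascicule de r\'esultats}, Hermann, 1967.

\bibitem{CD} B. Cais and C. Davis, \emph{Canonical Cohen rings for norm fields}, Int. Math. Res. Not. \textbf{2015}, 5473--5517.

\bibitem{CL} X. Caruso and T. Liu, \emph{Some bounds for ramification of $p^n$-torsion semi-stable representations}, J. Algebra \textbf{325} (2011), 70--96.

\bibitem{CC} F. Cherbonnier and P. Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. \textbf{133} (1998), 581--611.

\bibitem{Deligne} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

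\bibitem{Drinfeld} V. G. Drinfeld, \emph{Elliptic modules}, Math. USSR-Sb. \textbf{23} (1974), 561--592.

\bibitem{EG} M. Emerton and T. Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, arXiv:1908.07185.

\bibitem{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem{Fontaine82} J.-M. Fontaine, \emph{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. \textbf{65} (1982), 379--409.

\bibitem{Fontaine85} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem{HJ} S. Hamblen and R. Jones, \emph{Roots of unity and higher ramification in iterated extensions}, arXiv:2211.02087.

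\bibitem{HL} S. Howe and R. Li, \emph{$\Q_p$-analytic intersections of $\C_p$-analytic manifolds with perfectoid Banach--Colmez spaces}, arXiv:2611.31104.

\bibitem{Kedlaya} K. S. Kedlaya, \emph{Slope filtrations revisited}, Doc. Math. \textbf{10} (2005), 447--525.

\bibitem{Lubin} J. Lubin, \emph{One-parameter formal Lie groups over $\mathfrak p$-adic integer rings}, Ann. of Math. \textbf{80} (1964), 464--484.

\bibitem{Pagano} C. Pagano, \emph{The size of arboreal images, I: exponential lower bounds for PCF and unicritical polynomials}, arXiv:2104.11175.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem{Sing} M. O.-S. Sing, \emph{A dynamical analogue of Sen's theorem}, arXiv:2102.09684.

\end{thebibliography}

\end{document}
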